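\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\heading}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subheading}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}

\newcommand{\nn}{{\bf N}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\sph}{{\bf S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
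\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\bf \Large When is realization invariant under\\[4pt]
Illusie weak equivalence?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Introduction}
\end{center}

In order to attach a homotopy type to a stack, Simpson \cite{Simpson}
defined the realization $\Re_{\Xx}(F,G)$ of a presheaf of spaces $G$ on a
site $\Xx$ along a covariant functor $F$ from $\Xx$ to spaces. His main
theorem says that if $F$ satisfies descent for covering sieves, then
$\Re_{\Xx}(F,-)$ inverts Illusie weak equivalences. In current language, a
cosheaf of spaces is a hypercosheaf. One would like to know how much of the
hypothesis is needed. Is it enough for $F$ to satisfy descent as seen by a
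homology theory, if we only want a conclusion in that theory? More
generally, which cocomplete $\infty$-categories $\Cc$ can take the place of
spaces?

Simpson sketches an extension to $n$-topoi in his last section. Dugger and
Isaksen \cite{DI} give a direct proof of hyperdescent for the homotopy types
of the open subsets of a space. The most general earlier result that we know
of is that the theorem holds whenever the truncated objects of $\Cc$ detect
equivalences. It is usually stated in the dual form, for sheaves with values
in an $\infty$-category generated by cotruncated objects; see
\cite[\S 3]{BM}, \cite[\S 3.1]{EHIK} and \cite[\S 2]{Kundu}. In the other
direction, descent does not imply hyperdescent for sheaves of spaces or of
spectra. There are examples on a countable poset
\cite[Appendix A]{DHI} and on the Hilbert cube \cite[\S 6.5.4]{HTT}.

Our main theorem (Theorem \ref{main}) describes, for an arbitrary cocomplete
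$\Cc$, all the morphisms which can be obtained by realizing an Illusie weak
equivalence along a cosheaf. They are the morphisms which come from an
infinitely iterated bar construction in $\Cc$. This gives a necessary and
sufficient condition for Simpson's theorem to hold with values in $\Cc$.
Furthermore, all of these morphisms come from one explicit Illusie weak
equivalence on one countable poset, and also from one on Hilbert space. In
particular, {\em descent implies hyperdescent on every site if and only if it
does so on the Hilbert space $\ell^2$.}

We then work out the answer in several cases. Simpson's theorem holds modulo
a generalized homology or cohomology theory exactly when that theory has the
same equivalences of spaces as an ordinary homology theory (Theorem
\ref{homology}). So it fails for complex $K$-theory and, at an odd prime, for
each Morava $K$-theory of finite positive height, but it holds for the sum of
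the latter. An $\infty$-topos can serve as target exactly when it is
hypercomplete, and an additive $\infty$-category exactly when it has no
nonzero infinite suspension. For sheaves with compactly generated
coefficients we prove the converse of the result on cotruncated objects
quoted above (Theorem \ref{compact}).

At the end we show that the simpler criteria suggested by these cases are
false in general. It is not necessary that truncated objects detect
equivalences, and it is not sufficient that there be no infinite suspensions.
Nor can Hilbert space be replaced by the Hilbert cube, or even by the class
of all locally compact Hausdorff spaces.

We use the language of \cite{HTT}. All $\infty$-categories are locally small,
and limits and colimits are meant in the homotopy sense. We write $\Ss$ for
spaces, $\Fin\subset\Ss$ for the homotopy types of finite complexes
(including $\emptyset$), $\Sp$ for spectra, and $\nn=\{0,1,\ldots\}$. A site
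is a small ordinary category with a Grothendieck topology. A topological
space is regarded as a site by means of its open subsets.

\heading{Realization and descent}

Let $\Xx$ be a site, $\Cc$ a cocomplete $\infty$-category and
$F:\Xx\to\Cc$ a functor. The {\em realization} $\Re_{\Xx}(F,-)$ is the
colimit-preserving extension of $F$ to presheaves of spaces on $\Xx$. When
$\Cc=\Ss$ it is computed by the bar construction of \cite[\S 1]{Simpson}.
Write $h_x$ for the presheaf represented by $x$. We say that $F$ satisfies
{\em covariant descent} if $\Re_{\Xx}(F,-)$ inverts $R\to h_x$ for every
covering sieve $R$. This means that realization factors through the
sheafification functor $a$. We use the same notation for the resulting
colimit-preserving functor $\Sh(\Xx)\to\Cc$.

A morphism $f$ in an $\infty$-topos is {\em $\infty$-connected} if
$\tau_{\leq n}f$ is invertible for every $n$. These are the morphisms
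inverted by hypercompletion, which is a left exact localization, and they are
effective epimorphisms. A morphism of presheaves $\psi$ is an {\em Illusie
weak equivalence} if it induces isomorphisms on all homotopy sheaves, or
equivalently if $a\psi$ is $\infty$-connected. See \cite[\S 6.5]{HTT} for
these facts.

We say that {\em invariance holds for $\Cc$ on $\Xx$} if
$\Re_{\Xx}(F,\psi)$ is invertible whenever $F:\Xx\to\Cc$ satisfies covariant
descent and $\psi$ is an Illusie weak equivalence. We call $\Cc$
{\em admissible} if invariance holds for $\Cc$ on every site. For a complete
$\infty$-category $\Dd$, invariance for $\Dd^{\op}$ says that
$\Dd$-valued sheaves are hypersheaves.

An object $c$ is {\em truncated} if there is an $n$ such that $\Map(c',c)$ is
$n$-truncated for all $c'$. The following lemma is the known argument
mentioned in the introduction.

\begin{lemma}
\label{truncated}
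Let $\Theta:\Tt\to\Cc$ be a colimit-preserving functor from an
$\infty$-topos, and let $f$ be $\infty$-connected. Then $\Map(\Theta f,c)$ is
an equivalence for every truncated $c\in\Cc$. In particular, if $\Cc$ is an
$\infty$-topos then $\Theta f$ is $\infty$-connected.
\end{lemma}
\pf
The functor $\Theta$ has a right adjoint, which takes $c$ to a truncated
object of $\Tt$.
\eop

Thus $\Cc$ is admissible if maps into truncated objects detect equivalences.
This applies to $\Ss$, which is Simpson's theorem, and to the
$\infty$-category $\Sp_{\geq 0}$ of connective spectra.

\subheading{Descent on a poset}

Suppose that $\Xx$ is a poset with finite meets. Suppose that its topology is
generated by a collection of families $(u_k\leq u)_{k\in I}$, called
{\em basic}, and that $(u_k\wedge v\leq v)$ is basic whenever $(u_k\leq u)$
is basic and $v\leq u$. For a finite nonempty $S\subset I$ put
$u_S=\bigwedge_{k\in S}u_k$. We record two standard facts.

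\begin{lemma}
\label{basic}
A functor $F:\Xx\to\Cc$ satisfies covariant descent if and only if
$\colim_S F(u_S)\to F(u)$ is an equivalence for each basic family.
\end{lemma}
\pf
The value of $\colim_S h_{u_S}$ at $v$ is the nerve of the poset of finite
nonempty subsets of $\{k: v\leq u_k\}$. So this colimit is the sieve
generated by the family, and the condition is necessary.

Call a sieve $R$ on $u$ good if realization inverts $R|_v\to h_v$ for all
$v\leq u$. Since colimits of presheaves are universal, it then inverts every
base change of $R\to h_u$. The condition says that basic families generate
good sieves, so it is enough to show that the good sieves form a topology.
Only local character needs proof. Let $R$ be good, and let $R'$ be a sieve on
$u$ such that $R'|_v$ is good for all $v\in R$. Realization inverts
$R\cap R'\to R$, as we see by writing $R$ as a colimit of representables. It
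also inverts $R\to h_u$ and its base change $R\cap R'\to R'$. Hence it
inverts $R'\to h_u$. The same reasoning applies after restriction to any
$v\leq u$.
\eop

\begin{lemma}
\label{subterminal}
Let $j$ be a map from $\Xx$ to the poset of subobjects of the final object of
an $\infty$-topos $\Tt$. If $j$ preserves binary meets and
$j(u)=\bigvee_k j(u_k)$ for each basic family, then $j:\Xx\to\Tt$ satisfies
covariant descent.
\end{lemma}
\pf
The union of a family of subobjects of the final object is the colimit of its
finite nonempty intersections. This is clear in $\Ss$, so it holds in
presheaves and in their left exact localizations. Apply Lemma \ref{basic}.
\eop

\heading{Two test sites}

Let $\Pp$ be the set of finite subsets of $\nn\times\nn$, ordered by
{\em reverse} inclusion. Meets are given by unions and the final object is
$\emptyset$. The $i$th {\em row} of $\sigma\in\Pp$ is
$\sigma_i=\{k:(i,k)\in\sigma\}$. For each $\sigma$ and each $i$ we declare
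$$
\bigl(\sigma\cup\{(i,k)\}\bigr)_{k\in\nn}
$$
to be a basic family over $\sigma$. These families are stable under meets as
required above, and they make $\Pp$ a site.

Let $\Bb\subset\Pp$ consist of those $\sigma$ which have a row with exactly
one element. Define
$$
\psi_{\Pp}:\ \colim_{\beta\in\Bb}h_{\beta}\longrightarrow\ast .
$$
The value of the source at $\sigma$ is the nerve of
$\{\beta\in\Bb:\beta\subset\sigma\}$, which is contractible if
$\sigma\in\Bb$. Every $\sigma$ has an empty row, and hence a covering family
with all its members in $\Bb$. So the homotopy sheaves of the source are
trivial, and $\psi_{\Pp}$ is an Illusie weak equivalence.

For the second site put
$$
\Pi=\Bigl\{x\in\ell^1(\nn;{\bf R}):\ \sum_k x_k=1\Bigr\},\qquad Y=\Pi^{\nn},
$$
with the norm topology on $\Pi$ and the product topology on $Y$. By the
Anderson--Kadec theorem \cite{BP}, every separable infinite-dimensional
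Fr\'echet space is homeomorphic to $\ell^2$. As $Y$ is a translate of such a
space, we will call $Y$ {\em Hilbert space}.

For $\sigma\in\Pp$ let $w(\sigma)\subset Y$ be the open set of points $y$
with $(y_i)_k>0$ for all $(i,k)\in\sigma$. The map $w$ preserves finite
meets. It takes basic families to open coverings, because each point of $\Pi$
has a positive coordinate. By Lemma \ref{subterminal} it extends to a
colimit-preserving functor $w_!:\Sh(\Pp)\to\Sh(Y)$. Put
$$
\psi_Y:=w_!(a\psi_{\Pp}).
$$
This is an Illusie weak equivalence by Lemma \ref{truncated}.

\heading{Statement of the main theorem}

For $K\in\Fin$ and a finite set $S$, write $K\star S$ for the join. It
consists of cones on $K$ indexed by $S$, glued along $K$. Taking
$S=[q]=\{0,\ldots,q\}$ we obtain a coaugmented cosimplicial space
$K\to K\star[\bullet]$, the \v{C}ech conerve of $K\to\ast$.

A {\em bar system} in $\Cc$ is a functor $\Phi:\Fin^{\op}\to\Cc$ such that
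$$
\bigl|\Phi(K\star[\bullet])\bigr|\longrightarrow\Phi(K)
$$
is an equivalence for every $K$. To explain the name, suppose that
$\Phi(\ast)$ is a zero object. Then $\Phi(\emptyset)$ is the realization of a
reduced simplicial object whose $1$-simplices are $\Phi(S^0)$. That object is
in turn the realization of one whose $1$-simplices are $\Phi(S^1)$, and so
on.

\begin{theorem}
\label{main}
Let $u$ be a morphism in a cocomplete $\infty$-category $\Cc$. The following
conditions are equivalent.
\begin{itemize}
\item[(a)] $u\simeq\Re_{\Xx}(F,\psi)$ for some site $\Xx$, some
$F:\Xx\to\Cc$ satisfying covariant descent, and some Illusie weak equivalence
$\psi$.
\item[(b)] $u\simeq\Theta f$ for some colimit-preserving functor $\Theta$
from an $\infty$-topos to $\Cc$ and some $\infty$-connected morphism $f$.
\item[(c)] $u$ is equivalent to $\Phi(\ast)\to\Phi(\emptyset)$ for some bar
system $\Phi$.
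\item[(d)] $u\simeq\Re_{\Pp}(F,\psi_{\Pp})$ for some $F$ satisfying covariant
descent on $\Pp$.
\item[(e)] $u\simeq\Re_Y(F,\psi_Y)$ for some $F$ satisfying covariant descent
on Hilbert space.
\end{itemize}
\end{theorem}

We call such a morphism a {\em defect}. By (a), $\Cc$ is admissible exactly
when all of its defects are invertible, so we get the following criterion.

\begin{corollary}
\label{criterion}
For a cocomplete $\infty$-category $\Cc$, each of the following conditions is
necessary and sufficient for invariance to hold on every site:
\begin{itemize}
\item[(1)] $\Phi(\ast)\to\Phi(\emptyset)$ is invertible for every bar system
$\Phi$ in $\Cc$;
\item[(2)] invariance holds on the countable poset $\Pp$;
\item[(3)] invariance holds on Hilbert space.
\end{itemize}
\end{corollary}

{\em Remark:} Resolving a functor by its values on the joins $K\star S$ is a
device of Hopkins \cite{Hopkins} and Goodwillie \cite{Goodwillie}. The
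passage from (b) to (c) reflects the construction of the $\infty$-topos
classifying $\infty$-connected objects as a localization of functors on
$\Fin$, for which see \cite{ABFJ}. The main point of the theorem is that one
can return from (c) to an ordinary site, indeed to a metric space. This is
possible because $F$ is not required to preserve any limits.

\heading{Bar systems and the countable site}

Let $f:A\to B$ be a morphism in an $\infty$-category with finite limits. Put
$$
\Phi_f(K):=A^K\times_{B^K}B .
$$
The morphism $\Phi_f(\ast)\to\Phi_f(\emptyset)$ is $f$.

\begin{lemma}
\label{cech}
The functor $\Phi_f$ is a bar system if $f$ is an $\infty$-connected morphism
in an $\infty$-topos, or if $f$ is any morphism in a cocomplete stable
$\infty$-category.
\end{lemma}
\pf
Since $\Phi_f$ takes pushouts to pullbacks, $\Phi_f(K\star[\bullet])$ is the
\v{C}ech nerve of $g:A\to\Phi_f(K)$. In the first case hypercompletion is
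left exact and inverts $f$, so it inverts $g$. Thus $g$ is an effective
epimorphism, which is the assertion. In the second case the fiber of the
augmentation is the \v{C}ech nerve of ${\rm fib}(g)\to 0$. This morphism has
a section, so its \v{C}ech nerve has realization zero.
\eop

For $\sigma\in\Pp$ let $K_{\sigma}$ be the simplicial complex whose simplices
are the nonempty subsets of $\sigma$ having at most one element in each row.
It is the join of the rows of $\sigma$, and it is functorial for inclusions.
Any functor $\Phi:\Fin^{\op}\to\Cc$ therefore gives a covariant functor
$$
F_{\Phi}:\Pp\to\Cc,\qquad F_{\Phi}(\sigma)=\Phi(K_{\sigma}).
$$

\begin{lemma}
\label{countable}
The morphism $\Re_{\Pp}(F_{\Phi},\psi_{\Pp})$ is equivalent to
$\Phi(\ast)\to\Phi(\emptyset)$. If $\Phi$ is a bar system, then $F_{\Phi}$
satisfies covariant descent.
\end{lemma}
\pf
The morphism in question is $\colim_{\Bb}F_{\Phi}\to\Phi(\emptyset)$. The
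maps $K_{\sigma}\to\ast$ give a natural transformation from the constant
functor $\Phi(\ast)$ to $F_{\Phi}$. It is an equivalence on $\Bb$, because
$K_{\beta}$ is a cone for $\beta\in\Bb$. Any finitely many elements of $\Bb$
are contained in another one: take their union and add a point in an unused
row. So $\Bb$ is weakly contractible, and the first assertion follows.

Let $\Lambda$ be the poset of finite nonempty subsets of $\nn$ under
inclusion. Such subsets are linearly ordered, so there is a functor
$\Lambda\to\Delta$. We claim that $\Lambda^{\op}\to\Delta^{\op}$ is cofinal.
By \cite[4.1.3.1]{HTT} we must show, for each $q$, that the poset of pairs
$(S,\alpha)$ with $S\in\Lambda$ and $\alpha:S\to[q]$ nondecreasing is weakly
contractible. It is nonempty. Given finitely many pairs, choose $k$ larger
than all the integers occurring in their sets $S$. The inequalities
$$
(S,\alpha)\ \leq\ (S\cup\{k\},\,\alpha\cup\{k\mapsto q\})\ \geq\
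(\{k\},\,k\mapsto q)
$$
contract this finite subposet inside the whole poset. This proves the claim.

Now we apply Lemma \ref{basic} to the basic family given by $\sigma$ and $i$.
If $\sigma_i\neq\emptyset$ the family contains $\sigma$ and generates the
maximal sieve. If $\sigma_i=\emptyset$ then
$K_{\sigma\cup(\{i\}\times S)}=K_{\sigma}\star S$, naturally in the finite
set $S\subset\nn$. The descent morphism is then
$$
\colim_{S\in\Lambda^{\op}}\Phi(K_{\sigma}\star S)\simeq
\bigl|\Phi(K_{\sigma}\star[\bullet])\bigr|\longrightarrow\Phi(K_{\sigma}),
$$
which is an equivalence when $\Phi$ is a bar system.
\eop

\heading{The main lemma}

It remains to transport cosheaves from $\Pp$ to Hilbert space. We will work
with finitely many factors of $Y$ at a time, and we first check that this is
enough for descent.

Let $\Zz_n$ be the poset of open subsets of $Y$ of the form
$U=U^{(n)}\times\prod_{i\geq n}\Pi$, with $U^{(n)}$ open in $\Pi^n$. The
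elements of $\Zz=\bigcup_n\Zz_n$ will be called {\em cylinders}. An open
covering $U=\bigcup U_k$ is basic if $U$ and all the $U_k$ lie in a single
$\Zz_n$. This includes the empty covering of the empty set. Basic coverings
are stable under intersection with a cylinder, and we give $\Zz$ the topology
they generate.

\begin{lemma}
\label{complete}
If $R$ is a sieve on $U\in\Zz$ whose members have union $U$, then $R$ is a
covering sieve.
\end{lemma}
\pf
Give $Y$ the complete metric
$d(y,y')=\sup_i\min(2^{-i},\|y_i-y'_i\|)$. Call a cylinder $V\subset U$ bad
if $R|_V$ is not a covering sieve. A bad cylinder is nonempty. For any
cylinder $V$ and any $\epsilon>0$, if $n$ is large enough then $V$ is covered
by elements of $\Zz_n$ having diameter at most $\epsilon$ and closure
contained in $V$. If $V$ is bad then so is one of these, by the local
character of a topology.

If $U$ were bad, we would obtain bad cylinders $U=V_0,V_1,\ldots$ with
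$\overline{V}_{m+1}\subset V_m$ and with diameters tending to zero. By
completeness they have a common point, which lies in some $V\in R$. Then
$V_m\subset V$ for large $m$, so $R|_{V_m}$ is the maximal sieve. This is a
contradiction.
\eop

\begin{lemma}
\label{mainLemma}
There is a colimit-preserving functor $Q:\Sh(Y)\to\Sh(\Pp)$ such that
$Q\circ w_!$ is equivalent to the identity.
\end{lemma}
\pf
For a finite set $S\subset\nn$ let $\Delta(S)\subset\Pi$ be the simplex of
nonnegative vectors supported in $S$. It is empty when $S$ is. For
$U\in\Zz_n$ define a presheaf of spaces on $\Pp$ by
$$
q_n(U)(\sigma):=U^{(n)}\cap\prod_{i<n}\Delta(\sigma_i).
$$
Let $R_i$ be the presheaf $\sigma\mapsto\Delta(\sigma_i)$. Its value is
contractible if $\sigma_i\neq\emptyset$ and empty otherwise. So it is
equivalent to the sieve generated by a basic family over the final object,
and $aR_i\simeq\ast$. For $U\in\Zz_n$ we have
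$$
q_{n+1}(U)=q_n(U)\times R_n ,
$$
naturally in $U$. Hence $aq_{n+1}|_{\Zz_n}\simeq aq_n$. The nerve of $\Zz$
is the increasing union of the nerves of the $\Zz_n$, so these functors and
equivalences define a functor $q:\Zz\to\Sh(\Pp)$.

Any topological space is weakly equivalent to the homotopy colimit of the
finite nonempty intersections of the members of an open covering
\cite[Proposition 3.2]{DI}. Given a basic covering $U=\bigcup U_k$ in
$\Zz_n$, apply this to each of the spaces $q_n(U)(\sigma)$. We get
$\colim_S q_n(U_S)\simeq q_n(U)$. Sheafifying and using Lemma \ref{basic}, we
find that $q$ satisfies covariant descent.

For an arbitrary open set $U\subset Y$, let $j(U)\in\Sh(\Zz)$ be the
sheafification of the sieve of cylinders contained in $U$. The map $j$
preserves binary meets. It preserves unions by Lemma \ref{complete}, since
the cylinders form a basis of $Y$. Lemma \ref{subterminal} shows that $j$
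satisfies covariant descent. We put
$$
Q:=\Re_{\Zz}(q,-)\circ\Re_Y(j,-).
$$
Note that $Q(h_U)\simeq q(U)$ when $U$ is a cylinder.

Finally let $\tau\in\Pp$, and choose $n$ so that $\tau_i=\emptyset$ for
$i\geq n$. Then
$$
q_n(w(\tau))(\sigma)=\prod_{i<n}
\{x\in\Delta(\sigma_i):\ x_k>0\mbox{ for all }k\in\tau_i\}.
$$
This set is convex. It is nonempty exactly when $\tau\subset\sigma$ and
$\sigma_0,\ldots,\sigma_{n-1}$ are nonempty. Therefore
$q_n(w(\tau))\simeq h_{\tau}\times R_0\times\cdots\times R_{n-1}$, and
$Qw_!(ah_{\tau})\simeq ah_{\tau}$. These are subobjects of the final object,
and such subobjects form a poset, so the equivalences are automatically
natural in $\tau$. Since $Qw_!$ preserves colimits, it is equivalent to the
identity.
\eop

\subheading{Proof of Theorem \ref{main}}

To pass from (a) to (b), take $\Theta=\Re_{\Xx}(F,-)$ on $\Sh(\Xx)$ and
$f=a\psi$. Given (b), the functor $\Theta\circ\Phi_f$ is a bar system by
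Lemma \ref{cech}, and this gives (c). Lemma \ref{countable} shows that (c)
implies (d). Given $F$ as in (d), put
$$
F'(U):=\Re_{\Pp}(F,Q(h_U))
$$
for $U$ open in $Y$. This is the restriction of a colimit-preserving functor
on $\Sh(Y)$, so it satisfies covariant descent. By Lemma \ref{mainLemma},
$$
\Re_Y(F',\psi_Y)\simeq\Re_{\Pp}(F,Qw_!a\psi_{\Pp})\simeq
\Re_{\Pp}(F,\psi_{\Pp}).
$$
This gives (e), which is a special case of (a).
\eop

\heading{Applications}

Condition (c) has two immediate consequences. First, any functor which
preserves geometric realizations preserves defects. Second, a pushout of a
defect is a defect. Indeed, if $\Phi$ is a bar system and $\Phi(\ast)\to A$
is a morphism, then $K\mapsto A\amalg_{\Phi(\ast)}\Phi(K)$ is a bar system,
because $\Delta^{\op}$ is weakly contractible.

\begin{proposition}
\label{stable}
The defects in an $\infty$-topos are its $\infty$-connected morphisms, so it
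is admissible if and only if it is hypercomplete. In a cocomplete stable
$\infty$-category every morphism is a defect.
\end{proposition}
\pf
The first statement follows from condition (b) and Lemma \ref{truncated}, the
second from condition (c) and Lemma \ref{cech}.
\eop

\subheading{Additive targets}

An object $W$ of a pointed $\infty$-category is an {\em infinite suspension}
if there are objects $W=W_0,W_1,\ldots$ with $W_n\simeq\Sigma W_{n+1}$. Such
sequences are the objects of the costabilization, studied for instance in
\cite{Shi}.

\begin{theorem}
\label{additive}
Let $\Cc$ be cocomplete and additive. The defects in $\Cc$ are the morphisms
of the form $A\to{\rm cofib}(W\to A)$ with $W$ an infinite suspension. In
particular, $\Cc$ is admissible if and only if all its infinite suspensions
are zero.
\end{theorem}
\pf
We may assume that $\Cc$ is presentable. To see this, note that each of the
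two properties of a morphism is witnessed by a small diagram subject to
conditions on countable colimits. Choose a small full subcategory $\Cc_0$
which contains the diagram and is closed under countable colimits. Then
${\rm Ind}_{\omega_1}(\Cc_0)$ is presentable and additive, and the embedding
of $\Cc_0$ in it preserves countable colimits. The inclusion of $\Cc_0$
extends to a colimit-preserving functor ${\rm Ind}_{\omega_1}(\Cc_0)\to\Cc$,
which preserves both properties.

Among presentable $\infty$-categories, $\Sp$ is the colimit of
$\Ss_{\ast}\stackrel{\Sigma}{\to}\Ss_{\ast}\stackrel{\Sigma}{\to}\cdots$.
So an infinite suspension $W$ is the image of the sphere spectrum under a
colimit-preserving functor $\Sp\to\Cc$. By Proposition \ref{stable},
$W\to 0$ is a defect, and so is its pushout along $W\to A$.

Conversely, consider $\Theta:\Tt\to\Cc$ and $f$ as in (b). Since $\Cc$ is
additive, $\Theta$ is the composite of
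$\Sigma^{\infty}_+:\Tt\to\Tt\otimes\Sp_{\geq 0}$ with a colimit-preserving
functor $\Theta'$ \cite[\S 4]{GGN}. The $\infty$-category
$\Tt\otimes\Sp_{\geq 0}$ is the connective part of the standard $t$-structure
on sheaves of spectra on $\Tt$ \cite[\S 1.3.5]{SAG}. Let $Z$ be the cofiber
of $\Sigma^{\infty}_+f$. By Lemma \ref{truncated}, $\Map(Z,\tau_{\leq n}Z)$
is contractible, so $\tau_{\leq n}Z=0$ for every $n$. Thus all the shifts
$Z[-n]$ are connective, and $Z[-1]$ is an infinite suspension in the
connective part. Now $\Sigma^{\infty}_+f$ is a pushout of $Z[-1]\to 0$, and
we conclude by applying $\Theta'$.
\eop

\subheading{Sheaves with compactly generated coefficients}

An object of $\Dd$ is {\em cotruncated} if it is truncated in $\Dd^{\op}$. In
the next theorem the implication from (3) to (1) is the known one.

\begin{theorem}
\label{compact}
For a compactly generated $\infty$-category $\Dd$ the following are
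equivalent:
\begin{itemize}
\item[(1)] every $\Dd$-valued sheaf on every site is a hypersheaf;
\item[(2)] every $\Dd$-valued sheaf on Hilbert space is a hypersheaf;
\item[(3)] every compact object of $\Dd$ is cotruncated.
\end{itemize}
\end{theorem}
\pf
Conditions (1) and (2) are equivalent by Corollary \ref{criterion}, and (3)
implies (1) by Lemma \ref{truncated}. Assume (1), and let $x$ be compact. Let
$\Ee$ be the $\infty$-category of pointed objects of $\Dd_{/x}$. The
forgetful functor $\Ee\to\Dd$ is conservative and preserves weakly
contractible limits and colimits. In particular filtered colimits commute
with pullbacks in $\Ee$.

The composite $\Sp(\Ee)^{\op}\to\Ee^{\op}\to\Dd^{\op}$ of $\Omega^{\infty}$
with the forgetful functor preserves geometric realizations. Every morphism
in its source is a defect, so by (1) it inverts every morphism. Hence
$\Omega^{\infty}Z=0$ for every spectrum object $Z$ of $\Ee$.

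The object $y=x\amalg x$ of $\Ee$ is compact, since it corepresents
$\Map_{\Dd_{/x}}(x,-)$. The objects $Z_k=\colim_n\Omega^n\Sigma^{n+k}y$ form
a spectrum object, so $Z_0=0$. By compactness the unit
$y\to\Omega^n\Sigma^ny$ is null for some $n$, and therefore $\Sigma^ny=0$.
In $\Dd$ this says that $S^n\otimes x\to x$ is an equivalence. So
$\Map(x,z)\to\Map(x,z)^{S^n}$ is an equivalence for every $z\in\Dd$, which
means that $\Map(x,z)$ is $(n-1)$-truncated.
\eop

\heading{Descent modulo a homology theory}

We return to functors $F$ with values in spaces, and weaken the descent
hypothesis. Fix a colimit-preserving functor $\Theta:\Ss\to\Cc$. A map
inverted by $\Theta$ is a {\em $\Theta$-equivalence}, and $X$ is
{\em $\Theta$-acyclic} if $X\to\ast$ is a $\Theta$-equivalence. A map whose
homotopy fibers are $\Theta$-acyclic is a $\Theta$-equivalence, because its
source is the colimit of the fibers over its target.

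We say that {\em invariance holds modulo $\Theta$} on $\Xx$ if
$\Re_{\Xx}(F,-)$ takes Illusie weak equivalences to $\Theta$-equivalences for
every $F:\Xx\to\Ss$ such that $\Theta F$ satisfies covariant descent. Observe
that $\Theta\Re_{\Xx}(F,-)=\Re_{\Xx}(\Theta F,-)$.

\begin{lemma}
\label{moore}
Let $p$ be a prime and $n\geq 1$, and suppose that $K(\zz/p,n)$ is
$\Theta$-acyclic. Let $M=S^{n+1}\cup_p e^{n+2}$ be the Moore space. There is
a functor $\Phi:\Fin^{\op}\to\Ss$ with $\Phi(\ast)=\ast$ and
$\Phi(\emptyset)=M$ such that $\Theta\Phi$ is a bar system.
\end{lemma}
\pf
Put $m=n+1$. For a pointed space $Z$ write $Z\langle m\rangle$ for its
$(m-1)$-connected cover. Pointing $K\star[1]$ at the vertex $0$, define
$$
\Psi(K):=\Map_{\ast}(K\star[1],M),\qquad \Phi(K):=\Psi(K)\langle m\rangle .
$$
The values of $\Phi$ at $\ast$ and $\emptyset$ are as stated.

Fix $K$ and put $Z=\Psi(K)$. Since $\Psi$ takes pushouts to pullbacks,
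$\Psi(K\star[\bullet])$ is the \v{C}ech nerve of $\ast\to Z$, with terms
$(\Omega Z)^q$. It receives a map from the \v{C}ech nerve of
$\ast\to Z\langle m+1\rangle$, and in each degree this map is the
$(m-1)$-connected cover. Consequently
$|\Phi(K\star[\bullet])|\to\Phi(K)$ is the map
$$
Z\langle m+1\rangle\longrightarrow Z\langle m\rangle ,
$$
whose fiber is $K(\pi_mZ,n)$.

By Serre's theorem the homotopy groups of $M$ are finite $p$-groups.
Induction on the cells of $K\star[1]$ shows that $\pi_mZ$ is a finite abelian
$p$-group. So $K(\pi_mZ,n)$ is obtained from a point by finitely many
fibrations with fiber $K(\zz/p,n)$, and it is $\Theta$-acyclic. The displayed
map is therefore a $\Theta$-equivalence.
\eop

Now let $\theta:\Sp\to\Cc$ be a colimit-preserving functor to a cocomplete
stable $\infty$-category, and put $\Theta=\theta\Sigma^{\infty}_+$. For a
spectrum $E$ we obtain $E$-homology by taking $\theta=E\wedge-$, and
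$E$-cohomology by taking the function spectrum into $E$, with
$\Cc=\Sp^{\op}$. Write $\sph/p$ for the Moore spectrum.

\begin{theorem}
\label{homology}
The following are equivalent:
\begin{itemize}
\item[(1)] invariance holds modulo $\Theta$ on every site;
\item[(2)] invariance holds modulo $\Theta$ on Hilbert space;
\item[(3)] for each prime $p$ with $\theta(\sph/p)\neq 0$, none of the spaces
$K(\zz/p,n)$, $n\geq 1$, is $\Theta$-acyclic;
\item[(4)] there is an abelian group $A$ such that the $\Theta$-equivalences
of spaces are the maps inducing isomorphisms on $H_{\ast}(-;A)$.
\end{itemize}
\end{theorem}

The relation between (3) and (4) belongs to Bousfield's theory of homology
equivalences \cite{Bousfield}. We include a proof so as to treat homology and
cohomology together.

\medskip

\pf
Clearly (1) implies (2). Suppose that (3) fails for $p$ and $n$, and take
$\Phi$ and $M$ from Lemma \ref{moore}. Then $M$ is not $\Theta$-acyclic. By
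Lemma \ref{countable}, $\Theta F_{\Phi}$ satisfies covariant descent on $\Pp$
and realizes $\psi_{\Pp}$ as $\Theta(\ast\to M)$. Regard the sheaves $Q(h_U)$
as presheaves and put $F'(U)=\Re_{\Pp}(F_{\Phi},Q(h_U))\in\Ss$. Then
$\Theta F'$ is the functor constructed from $\Theta F_{\Phi}$ in the proof of
Theorem \ref{main}. So it satisfies covariant descent on $Y$ and does not
invert $\psi_Y$. Thus (2) implies (3).

Assume (3). Let $J$ be the set of primes with $\theta(\sph/p)\neq 0$. Let $A$
be the direct sum of the groups $\zz/p$ for $p\in J$, together with $\qq$ if
$\theta(H\qq)\neq 0$. Passing to suspensions of cofibers, it is enough to
show that a pointed connected space $X$ is $\Theta$-acyclic if and only if
$\widetilde H_{\ast}(X;A)=0$. Put $Z=\Sigma^{\infty}X$. The kernel of
$\theta$ is closed under shifts and colimits, hence under smash product with
any spectrum.

Suppose that $\widetilde H_{\ast}(X;A)=0$. For $p\in J$ the spectrum
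$Z\wedge\sph/p$ vanishes by the Hurewicz theorem, and for $p\notin J$ it is
killed by $\theta$. Similarly $Z\wedge H\qq$ either vanishes or is killed by
$\theta$. The cofiber sequence
$$
Z\longrightarrow Z\wedge H\qq\longrightarrow
\bigoplus_p Z\wedge\sph/p^{\infty}
$$
now gives $\theta Z=0$.

Suppose conversely that $\theta Z=0$. If $\widetilde H_{\ast}(X;\qq)\neq 0$
then a shift of $H\qq$ is a retract of $Z\wedge H\qq$, so $\theta(H\qq)=0$.
For a prime $p$, consider the functor
$\Gamma(X)=\Omega^{\infty}(H\zz/p\wedge X)$ from pointed spaces to spaces. It
preserves sifted colimits, so it is left Kan extended from finite pointed
sets. It is therefore a colimit of functors of the form $X\mapsto X^k$. All
the powers of our space $X$ are $\Theta$-acyclic, so
$\Gamma(X)\to\Gamma(\ast)=\ast$ is a $\Theta$-equivalence. If
$\widetilde H_n(X;\zz/p)\neq 0$ then $n\geq 1$ and $K(\zz/p,n)$ is a retract
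of $\Gamma(X)$, so $p\notin J$ by (3). This shows that
$\widetilde H_{\ast}(X;A)=0$, and proves (4).

Finally, condition (1) depends only on the class of $\Theta$-equivalences.
Given (4), we may replace $\Theta$ by
$HA\wedge(-)_+:\Ss\to\Sp_{\geq 0}$, whose target is admissible.
\eop

For instance, $K(\zz/p,2)$ is acyclic for complex $K$-theory \cite{AH}. So
there is a functor from open subsets of Hilbert space to spaces whose
$K$-theory satisfies descent but not hyperdescent. Next fix an odd prime $p$.
For $r\geq 1$, the space $K(\zz/p,n)$ is acyclic for the Morava $K$-theory
$K(r)$ exactly when $n>r$ \cite{RW}. Invariance therefore fails modulo each
$K(r)$, while it holds on every site modulo $\bigoplus_{r\geq 1}K(r)$.

\heading{Examples}

\subheading{Truncated objects need not detect equivalences}

\begin{proposition}
There is an admissible presentable additive $\infty$-category containing an
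object $x\neq 0$ such that $\Map(x,c)$ is contractible for every truncated
object $c$.
\end{proposition}
\pf
Let $\Omega$ be the loop functor of $\Sp_{\geq 0}$, so that
$\Omega E=\tau_{\geq 0}(E[-1])$. Let $\Cc$ be the $\infty$-category of
sequences $E=(E_n)_{n\geq 0}$ of connective spectra together with
equivalences $\Omega^nE_n\simeq E_0$ for $n\geq 1$. It is a limit of
presentable additive $\infty$-categories along right adjoints. So it is
presentable and additive, its limits are computed termwise, and the functor
$E\mapsto\Omega^{\infty}E_0$ is corepresented by an object $x$. The sequence
$E_n=H\zz[n]$ shows that $x\neq 0$. If $E$ is $m$-truncated then so is each
$E_n$, and $E_0\simeq\Omega^nE_n=0$ for large $n$. Thus $\Map(x,E)$ is
contractible.

Call $E$ {\em reduced} if $\Map(W,E)$ is contractible for every infinite
suspension $W$. Truncated objects are reduced, limits of reduced objects are
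reduced, and $E$ is reduced as soon as $\Omega E$ is. If $E_0=0$, then $E$ is
a product of sequences each having only one possibly nonzero term $E_n$. That
term is $(n-1)$-truncated, so $E$ is reduced. A general $E$ is the limit of
the sequences $E^{(k)}=(\tau_{\leq n+k}E_n)_n$, and the zeroth term of
$\Omega^{k+1}E^{(k)}$ vanishes. So every object is reduced, and every
infinite suspension is zero. Theorem \ref{additive} shows that $\Cc$ is
admissible.
\eop

\subheading{Locally compact spaces do not suffice}

\begin{theorem}
\label{profinite}
There is a cocomplete $\infty$-category $\Cc$, with $\Cc^{\op}$ presentable,
such that:
\begin{itemize}
\item[(1)] for every $A\in\Cc$, all infinite suspensions among the pointed
objects of $\Cc_{/A}$ are zero;
\item[(2)] invariance holds for $\Cc$ on every locally compact Hausdorff
space;
\item[(3)] invariance fails for $\Cc$ on Hilbert space.
\end{itemize}
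\end{theorem}

The construction borrows the mechanism of the proofs of the Sullivan
conjecture by Lannes \cite{Lannes} and Morel \cite{Morel}. Fix a prime $p$.
A space is {\em $p$-finite} if it is truncated, has finitely many components,
and has finite $p$-groups as homotopy groups. Let $\widehat{\Ss}$ be the
$\infty$-category of pro-objects in $p$-finite spaces. Its opposite is
presentable. It is admissible, since the $p$-finite spaces are truncated
objects and detect equivalences.

The functor $Z\mapsto\Map(B\zz/p,Z)$ on $p$-finite spaces extends to a
limit-preserving endofunctor $\mu$ of $\widehat{\Ss}$. Constant maps and
evaluation at the base point make $X$ a natural retract of $\mu X$. Let
$H^{\ast}X$ denote continuous cohomology with coefficients in $\zz/p$, an
unstable module over the Steenrod algebra. We use the following results of
\cite{Lannes} and \cite{Morel}.
\begin{itemize}
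\item[(i)] A morphism in $\widehat{\Ss}$ is invertible if it induces an
isomorphism on $H^{\ast}$.
\item[(ii)] Lannes' functor $T$ on unstable modules splits as
$TN=N\oplus\overline{T}N$, where $\overline{T}$ is exact and commutes with
suspension.
\item[(iii)] There is a natural isomorphism
$TH^{\ast}X\cong H^{\ast}(\mu X)$, compatible with the splittings.
\end{itemize}

\noindent{\em Proof of Theorem \ref{profinite}:}
Let $\Cc\subset\widehat{\Ss}$ be the full subcategory on which $X\to\mu X$ is
invertible. Its opposite is the locus where a natural transformation of
colimit-preserving functors between presentable $\infty$-categories is
invertible. Hence $\Cc^{\op}$ is presentable, and the inclusion
$\iota:\Cc\to\widehat{\Ss}$ has a left adjoint $L$.

By (i) and (iii), $X$ belongs to $\Cc$ exactly when
$\overline{T}H^{\ast}X=0$. A pushout $X=X_1\amalg_{X_0}X_2$ gives an exact
Mayer--Vietoris sequence of unstable modules
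$$
\Sigma H^{\ast}X_0\longrightarrow H^{\ast}X\longrightarrow
H^{\ast}X_1\oplus H^{\ast}X_2 .
$$
By (ii), $\Cc$ is closed under pushouts. It also contains $\emptyset$ and
$\ast$. In particular $\iota$ preserves finite colimits.

(1) For a pointed object $W$ of $\Cc_{/A}$ put
$N^j(W)=\ker(H^jW\to H^jA)$. Mayer--Vietoris gives
$N^j(\Sigma W)\cong N^{j-1}(W)$, and $N^j$ vanishes for $j<0$. So all the
groups $N^j(W)$ vanish when $W$ is an infinite suspension, and then $A\to W$
is an equivalence by (i).

(2) Let $X$ be a locally compact Hausdorff space. Let $X_f$ be the poset of
its open subsets, with the topology generated by finite coverings, and let
$b:\Sh(X_f)\to\Sh(X)$ be sheafification. For an open set $U$, let
$s(U)\in\Sh(X_f)$ be the sheafification of the sieve of open sets whose
closure is a compact subset of $U$. The map $s$ preserves binary meets. It
also preserves unions: a compact subset of $\bigcup U_k$ is covered by
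finitely many open sets, each having compact closure in some $U_k$. By Lemma
\ref{subterminal} it extends to a colimit-preserving functor
$s_!:\Sh(X)\to\Sh(X_f)$. Local compactness gives $bs(U)\simeq h_U$, so
$bs_!$ is equivalent to the identity.

Let $F$ be a $\Cc$-valued functor satisfying covariant descent on $X$. Since
$\iota$ preserves finite colimits, Lemma \ref{basic} shows that $\iota F$
satisfies covariant descent on $X_f$. For an $\infty$-connected morphism $g$
of $\Sh(X)$ we have
$$
\Re_X(F,g)\simeq\Re_X(F,bs_!g)\simeq\Re_{X_f}(F,s_!g)\simeq
L\,\Re_{X_f}(\iota F,s_!g).
$$
The morphism $s_!g$ is $\infty$-connected by Lemma \ref{truncated}, and
$\widehat{\Ss}$ is admissible. So the right side is invertible.

(3) Let $\Theta:\Ss\to\Cc$ be the colimit-preserving functor with
$\Theta(\ast)=\ast$. For $c\in\Cc$ we have
$$
\Map(\Theta(B\zz/p),c)\simeq\Map(B\zz/p,\Map(\ast,c))\simeq\Map(\ast,\mu c),
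$$
and the map to this space from $\Map(\ast,c)$ is an equivalence. So
$B\zz/p$ is $\Theta$-acyclic. Lemma \ref{moore}, with $n=1$, shows that
$\Theta(\ast)\to\Theta(M)$ is a defect, where $M=S^2\cup_pe^3$. But $M$ is a
finite complex and $\iota$ preserves finite colimits, so
$H^{\ast}\Theta(M)\cong H^{\ast}(M;\zz/p)$. This defect is therefore not
invertible. By Theorem \ref{main} it occurs on Hilbert space.
\eop

{\em Question:} Can the $\infty$-category $\Cc$ in Theorem \ref{profinite} be
replaced by an $\infty$-topos with properties (1), (2) and (3)?

\end{document}
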